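\documentclass[a4paper]{article}

\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cC}{\mathcal{C}}
\newcommand\ProblemName{{\sc Minimum Additive $t$-Spanner Problem}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Faster FPT Algorithm and Matching Hardness\\ for Minimum Additive Spanner Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An additive $t$-spanner of a graph $G=(V,E)$ is a spanning subgraph in which no distance exceeds the original one by more than $t$.
Kobayashi showed that one can decide in $(t+1)^{O(k^2+tk)}|V||E|$ time whether such a spanner can be obtained by removing $k$ edges.
We improve the running time to $2^{O(k^2)}t^k|E|+O(|V||E|)$, and do the same for $(\alpha,\beta)$-spanners.
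The algorithm rests on a tight extremal result: the number of edges on cycles of length at most $t+2$ that forces a solution is $2^{\Theta(k)}t$.
We also account for both exponential factors.
For every fixed $t$, the problem has a randomized $2^{o(k^2)}|V|^{O(1)}$-time algorithm if and only if cliques of size $\log n$ can be detected in randomized $n^{o(\log n)}$ time, and it has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
When $t$ is part of the input, it is W[1]-hard under a reduction that is linear in the parameter.
\end{abstract}

\section{Introduction}

\subsection{Spanners}

Spanners are sparse subgraphs that keep all distances approximately; see~\cite{PS89} for their origin and~\cite{survey} for a survey.
A spanning subgraph $H$ of a graph $G$ is an {\em $(\alpha,\beta)$-spanner}, where $\alpha\ge1$ and $\beta\ge0$, if
$\dist_H(u,v)\le\alpha\cdot\dist_G(u,v)+\beta$ for all vertices $u$ and $v$.
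For a positive integer $t$, a $(t,0)$-spanner is called a {\em multiplicative $t$-spanner}, and a $(1,t)$-spanner is called an {\em additive $t$-spanner}.

Finding an additive $t$-spanner with the fewest edges is NP-hard for every $t\ge 1$~\cite{LS93}.
Kobayashi~\cite{Kob20} introduced the following parameterization.

\begin{description}
\item[{\sc Parameterized} \ProblemName]
\item[Instance.] A graph $G=(V,E)$.
\item[Parameter.] A positive integer $k$.
\item[Question.] Find a set $E'\subseteq E$ of $k$ edges such that $G-E'$ is an additive $t$-spanner of $G$, or report that there is none.
\end{description}

He solved this problem in $(t+1)^{O(k^2+tk)}|V||E|$ time, and to our knowledge this bound has not been improved.
His algorithm considers the set $F$ of edges lying on cycles of length at most $t+2$, which contains every solution.
If $|F|$ exceeds a threshold of the form $(t+1)^{O(k+t)}$, then a solution always exists, and otherwise the subsets of $F$ can be enumerated.

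\subsection{Our Results}

Our main result removes the term $tk$ from the exponent and makes the base of the term $k^2$ independent of $t$.

\begin{theorem}
\label{thm:main}
{\sc Parameterized} \ProblemName\ can be solved in $2^{O(k^2)}t^k|E|+O(|V||E|)$ time, where the hidden constants are absolute.
\end{theorem}

The same improvement holds for the analogous problem on $(\alpha,\beta)$-spanners, for which the bound in~\cite{Kob20} is $(\alpha+\beta)^{O(k^2+(\alpha+\beta)k)}|V||E|$.

\begin{theorem}
\label{thm:ab}
For $\alpha\ge1$ and $\beta\ge0$, {\sc Parameterized Minimum $(\alpha,\beta)$-Spanner Problem} can be solved in $2^{O(k^2)}(\alpha+\beta)^k|E|+O(|V||E|)$ time.
\end{theorem}

Both theorems come from determining the threshold for $|F|$.
Let $\varphi(k,t)$ be the maximum of $|F|$ over all connected graphs that have no solution of size $k$.

\begin{theorem}
\label{thm:threshold}
For all $t\ge1$ and $k\ge9$, we have $\lfloor 2^{k/8}\rfloor(t+2)\le\varphi(k,t)\le 6k^3\,3^{9k}(t+2)$.
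\end{theorem}

We next ask whether a different method could avoid the factor $2^{O(k^2)}$ or the factor $t^k$.
Such questions have usually been answered under the Exponential Time Hypothesis.
Since refutations of that hypothesis have recently been announced (see the discussion in~\cite{afterETH}), we do not use it, and compare the problem directly with {\sc Clique}.
An instance of {\sc Clique} is an $n$-vertex graph $\Gamma$ and an integer $p$, and the question is whether $\Gamma$ has a clique of size $p$.
The case $p=\lceil\log_2 n\rceil$ is called {\sc Log Clique}~\cite{PY96}.
The next two theorems concern the decision version of our problem, and randomized algorithms may err with probability $1/3$.

\begin{theorem}
\label{thm:fixed}
For every fixed $t\ge1$, the following hold for {\sc Parameterized} \ProblemName.
\begin{enumerate}
\item[(i)] {\sc Clique} reduces to it with $k=O(p+\log n)$, in randomized $2^{O(p)}n^{O(1)}$ time.
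\item[(ii)] It can be solved in randomized $k^{O(k)}|V|^{O(1)}$ time, given an oracle for {\sc Clique} with $p\le k$ and $n=2^{O(k)}$.
\item[(iii)] It has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{enumerate}
In particular, it has a randomized $2^{o(k^2)}|V|^{O(1)}$-time algorithm if and only if {\sc Log Clique} has a randomized $n^{o(\log n)}$-time algorithm.
\end{theorem}

By (i), a $2^{O(k)}|V|^{O(1)}$-time algorithm for even one value of $t$ would give a randomized FPT algorithm for {\sc Clique}.

\begin{theorem}
\label{thm:large}
{\sc Clique} reduces in polynomial time to {\sc Parameterized} \ProblemName\ with $t\le 3n+3$ and $k=2p+26$.
Hence, if $t$ is part of the input, the problem is W[1]-hard with parameter $k$, and an $f(k)t^{o(k)}|V|^{O(1)}$-time algorithm for it would solve {\sc Clique} in $f'(p)n^{o(p)}$ time.
\end{theorem}

\subsection{Related Work}

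For multiplicative spanners, the same parameterization was introduced in~\cite{Kob18}, and the running time was recently improved to $O(k^{2k+3}t^{2k+2}+|V||E|)$ by B\"achler, Chimani, and Jasper~\cite{BCJ26}.
Fomin et al.~\cite{FGLMSS22} studied directed graphs.
For multiplicative spanners, they gave a kernel of size $O(k^4t^5)$ and a randomized $(4t)^k|V|^{O(1)}$-time algorithm.
For additive spanners, they proved W[1]-hardness already for fixed $t$.
Theorem~\ref{thm:fixed} places the undirected additive problem between these two cases.

From~\cite{Kob20} we take the case distinction on $|F|$, the argument of Lemma~\ref{lem:check}, and the passage to $(\alpha,\beta)$-spanners.
Removing the edge opposite to a chosen point of a short cycle also appears there, in the form of middle edges of parallel paths.
Theorem~\ref{thm:fixed} uses Kratsch's kernel lower bound for a Ramsey-type problem~\cite{Kra14} and the random separation method~\cite{CCC06}.
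The random graph in Section~\ref{sec:clique} is a version of Brada\v{c}'s construction of Ramsey graphs~\cite{Bra26}, which is related to earlier work such as~\cite{CF21}.

\subsection{Organization}

Section~\ref{sec:pre} fixes the notation.
We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:ab} in Section~\ref{sec:ab}.
Theorems~\ref{thm:threshold},~\ref{thm:fixed}, and~\ref{thm:large} are proved in Sections~\ref{sec:threshold},~\ref{sec:fixed}, and~\ref{sec:large}, respectively.
Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}
\label{sec:pre}

Graphs are simple and undirected, with unit edge lengths.
We assume that $G$ is connected; otherwise we solve the problem in each component for each $k'\le k$.
We write $[p]=\{1,\dots,p\}$.
The complement of a graph $\Gamma$ is $\overline\Gamma$, and its clique number is $\omega(\Gamma)$.

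Throughout, $\ell:=t+2$.
A cycle $C$ is {\em short} if its length $|C|$ is at most $\ell$, and in this case we put $\mu(C):=(\ell-|C|)/2\ge0$.
For a set $\cC$ of cycles, $E(\cC)$ is the union of their edge sets.
A {\em geodesic} is a shortest path of $G$ between two vertices.
A set $E'\subseteq E$ is {\em removable} if $G-E'$ is an additive $t$-spanner of $G$.
Subsets of removable sets are removable.
Each edge of a removable set $E'$ lies on a short cycle that contains no other edge of $E'$; in particular, $E'\subseteq F$.

A {\em point} is a vertex or the midpoint of an edge, which is at distance $1/2$ from both ends.
When we measure distances, an edge stands for its midpoint.
Thus a geodesic with first edge $e$ and last edge $f$ has length $\dist_G(e,f)+1$.
The {\em antipode} of a point $x$ on a cycle $C$ is the point of $C$ at distance $|C|/2$ from $x$ along $C$.
A cycle $C$ is {\em isometric} if $\dist_C$ and $\dist_G$ agree on its vertices, in which case they agree on all its points.

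\begin{lemma}
\label{lem:check}
Let $E'\subseteq E$ and $H=G-E'$.
Then $H$ is an $(\alpha,\beta)$-spanner of $G$ if and only if $\dist_H(u,v)\le\alpha\cdot\dist_G(u,v)+\beta$ holds for the ends $u,v$ of every geodesic whose first and last edges belong to $E'$.
\end{lemma}

\begin{proof}
Necessity is clear.
For sufficiency, take any geodesic that meets $E'$, and consider its minimal subpath containing all of its edges in $E'$.
Replace this subpath by a shortest path in $H$.
Since $\alpha\ge1$, the resulting walk is short enough.
\end{proof}

In particular, a set of $k$ edges can be tested by $O(k)$ breadth first searches.

\begin{lemma}
\label{lem:iso}
A shortest cycle $C$ through a given edge $e$ is isometric.
\end{lemma}

\begin{proof}
Otherwise, choose vertices $x,y$ of $C$ with $\dist_G(x,y)<\dist_C(x,y)$ and $\dist_G(x,y)$ minimum.
By minimality, a geodesic between them has no inner vertex on $C$.
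Substituting it for the $x$-$y$ arc of $C$ that avoids $e$ gives a shorter cycle through $e$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

\subsection{Outline}

We call a set of short isometric cycles a {\em good family} if it can be ordered so that each cycle has an edge belonging to no earlier cycle.
Subsets of good families are good.
Define $N(k):=6k^3\,3^{9k}$, which does not depend on $t$.

\begin{proposition}
\label{prop:main}
If $\cC$ is a good family of $N(k)$ cycles, then $E(\cC)$ contains a removable set of size $k$.
\end{proposition}

The proof has three steps.
\begin{itemize}
\item We find a removable set when $k$ cycles share a vertex (Section~\ref{sec:vertex}).
\item We find one when a geodesic shares edges with $4k^3$ cycles (Section~\ref{sec:geodesic}).
\item In the remaining case, a random subfamily behaves as if its cycles interacted only in pairs. We mark three edges on each cycle so that one of the three choices works for any given pair, and apply Ramsey's theorem (Section~\ref{sec:ramsey}).
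\end{itemize}
The algorithm is given in Section~\ref{sec:algo}.
The last two steps use the following criterion.

\begin{lemma}
\label{lem:antipode}
Let $C_1,\dots,C_k$ be short cycles, and let $e_i$ be an edge of $C_i$ that lies on no other $C_j$.
Let $c_i$ be the antipode of $e_i$ on $C_i$, and let $H=G-\{e_1,\dots,e_k\}$.
If
\[
\dist_H(c_i,c_j)<\dist_G(e_i,e_j)+1+\mu(C_i)+\mu(C_j)
\]
for all $i\ne j$, then $\{e_1,\dots,e_k\}$ is removable.
\end{lemma}

\begin{proof}
Consider a $u$-$v$ geodesic with first edge $e_i$ and last edge $e_j$.
If $i=j$, then the path $C_i-e_i$ shows that $\dist_H(u,v)\le t+1$.
Otherwise, going through $c_i$ and $c_j$ gives
\[
\dist_H(u,v)\le\frac{|C_i|-1}{2}+\dist_H(c_i,c_j)+\frac{|C_j|-1}{2}<\ell+\dist_G(e_i,e_j)=\dist_G(u,v)+t+1 .
\]
Distances between vertices are integers, so Lemma~\ref{lem:check} applies.
\end{proof}

\subsection{Cycles through a Common Vertex}
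\label{sec:vertex}

\begin{lemma}
\label{lem:vertex}
If $\cC$ is a good family of $k$ cycles with a common vertex $r$, then $E(\cC)$ contains a removable set of size $k$.
\end{lemma}

\begin{proof}
Let $G'$ be the union of the cycles, and let $T$ be a breadth first search tree of $G'$ rooted at $r$.
Deleting one new edge of each cycle, from the last cycle to the first, keeps $G'$ connected.
Hence $G'$ has at least $k$ edges outside $T$, and we remove $k$ of them.

Every edge $uv$ of $G'$ lies on a short cycle of $G'$ through $r$, so $\dist_T(u,r)+\dist_T(r,v)\le t+1$.
Every vertex of $G'$ is within distance $\ell/2$ of $r$ in $T$, so any two of them are within distance $t+2$ in $T$.
These two bounds verify the condition of Lemma~\ref{lem:check} for geodesics of length one and of length at least two, respectively.
\end{proof}

\subsection{Cycles along a Geodesic}
\label{sec:geodesic}

Here we either remove edges of the geodesic, or keep the geodesic and remove the opposite edges.

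\begin{lemma}
\label{lem:geodesic}
Let $\cC$ be a good family of $4k^3$ cycles, each of which shares an edge with a geodesic $P$.
Then $E(\cC)$ contains a removable set of size $k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:vertex}, we may assume that every edge lies on fewer than $k$ cycles of $\cC$.
Orient $P$.
For $C\in\cC$, choose $e_C\in E(C)\cap E(P)$.
Let $c_C$ be the midpoint of $e_C$ if $|C|$ is even, and the later end of $e_C$ if $|C|$ is odd.
In both cases, the antipode of $c_C$ on $C$ is the midpoint of an edge $f_C$.
This edge is not on $P$.
Indeed, $\dist_G(e_C,f_C)\ge(|C|-1)/2$ by isometry, so a subpath of $P$ with end edges $e_C$ and $f_C$ would be a geodesic of length more than $|C|/2$ between two vertices of $C$.

Join two cycles $C,C'\in\cC$ if $e_C$ or $f_C$ lies on $C'$, or vice versa.
This graph has average degree at most $4(k-1)$, so it has an independent set $\{C_1,\dots,C_{k^2}\}$ by Tur\'an's theorem.
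Write $e_i,f_i,c_i,\mu_i$ for $e_{C_i},f_{C_i},c_{C_i},\mu(C_i)$, and number the cycles so that $e_1,e_2,\dots$ appear in this order on $P$.
Put $D_{ij}:=\dist_G(c_i,c_j)$.
Then $D_{hi}+D_{ij}=D_{hj}$ for $h\le i\le j$.
For $i<j$, define
\[
i\prec j\quad\Longleftrightarrow\quad \dist_G(f_i,f_j)\le D_{ij}-1-\mu_i-\mu_j .
\]
This relation is transitive by the triangle inequality.
Hence it has an antichain or a chain of size $k$, whose elements we rename $1,\dots,k$.

\medskip
\textbf{Case 1.} Suppose that $[k]$ is an antichain.
Let $H=G-\{f_1,\dots,f_k\}$.
Since $H$ contains $P$, we have $\dist_H(c_i,c_j)=D_{ij}<\dist_G(f_i,f_j)+1+\mu_i+\mu_j$ for $i\neq j$.
Thus $\{f_1,\dots,f_k\}$ is removable by Lemma~\ref{lem:antipode}.

\medskip
\textbf{Case 2.} Suppose that $1\prec2\prec\dots\prec k$.
Let $H=G-\{e_1,\dots,e_k\}$.
We first show that a shortest path of $G$ between $f_i$ and $f_{i+1}$ lies in $H$.
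Otherwise it traverses some $e_h$, and hence contains $c_h$.
If $h\ge i+1$, then the triangle inequality and isometry give
\[
\dist_G(f_i,c_h)\ge D_{ih}-\frac{|C_i|}{2},\qquad \dist_G(c_h,f_{i+1})\ge\frac{|C_{i+1}|}{2}-D_{i+1,h}.
\]
So the path has length at least $D_{i,i+1}+\mu_i-\mu_{i+1}$, contradicting $i\prec i+1$.
The case $h\le i$ is symmetric.
By concatenating these paths, we obtain $\dist_H(f_i,f_j)\le D_{ij}-1$ for all $i<j$.

Now consider a $u$-$v$ geodesic with first edge $e_i$ and last edge $e_j$.
If $i=j$, we use the path $C_i-e_i$, so assume by symmetry that $i<j$.
Since $\dist_G(u,v)=\dist_G(e_i,e_j)+1$ and $P$ is a geodesic, $u$ is the earlier end of $e_i$ and $v$ is the later end of $e_j$.
By the choice of $c_i$ and $c_j$, and using the paths $C_i-e_i$ and $C_j-e_j$, we get
\[
\dist_G(u,v)\ge D_{ij}+\frac12,\qquad \dist_H(u,f_i)\le\frac{\ell-1}{2},\qquad \dist_H(f_j,v)\le\frac{\ell}{2}.
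\]
Therefore $\dist_H(u,v)\le \ell+D_{ij}-\frac32\le\dist_G(u,v)+t$, and $\{e_1,\dots,e_k\}$ is removable by Lemma~\ref{lem:check}.
\end{proof}

\subsection{Constructing an Additive $t$-Spanner}
\label{sec:ramsey}

We mark three edges $e^0_C,e^1_C,e^2_C$ on each cycle $C$, and denote their antipodes by $c^0_C,c^1_C,c^2_C$.
The edge $e^0_C$ is arbitrary.
If $|C|$ is even, then $e^1_C=e^2_C$ is the edge with midpoint $c^0_C$, and so $c^1_C=c^2_C$ is the midpoint of $e^0_C$.
If $|C|$ is odd, then $e^1_C$ and $e^2_C$ are the two edges of $C$ at the vertex $c^0_C$, and so $c^1_C$ and $c^2_C$ are the two ends of $e^0_C$.

\begin{lemma}
\label{lem:three}
If $e^0_C\ne e^0_{C'}$, then $\dist_G(c^s_C,c^s_{C'})<\dist_G(e^s_C,e^s_{C'})+1$ for some $s\in\{0,1,2\}$.
\end{lemma}

\begin{proof}
Let $\delta=\dist_G(e^0_C,e^0_{C'})$, and suppose that $s=0$ fails, that is, $\dist_G(c^0_C,c^0_{C'})\ge\delta+1$.
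For $s\in\{1,2\}$, the point $e^s_C$ is within distance $1/2$ of $c^0_C$, and likewise on $C'$.
Hence $\dist_G(e^s_C,e^s_{C'})\ge\delta$.
Choose $s\in\{1,2\}$ so that $c^s_C$ lies on a shortest path from $e^0_C$ to $e^0_{C'}$.
As $c^s_{C'}$ is within distance $1/2$ of $e^0_{C'}$, we get $\dist_G(c^s_C,c^s_{C'})\le\delta+1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $M=3^{3k}$ and $N=N(k)=6k^3M^3$.
By Lemmas~\ref{lem:vertex} and~\ref{lem:geodesic}, we may assume that every edge lies on fewer than $k$ cycles of $\cC$, and that every geodesic shares edges with fewer than $4k^3$ of them.

Call a pair of cycles {\em bad} if a marked edge of one lies on the other.
There are at most $3kN$ bad pairs.
Color each other pair $\{C,C'\}$ with a value $s$ given by Lemma~\ref{lem:three}, and fix a shortest path $Q_{CC'}$ between $c^s_C$ and $c^s_{C'}$.
Call a triple $\{C,C',C''\}$ {\em bad} if, for some naming of its members, $Q_{CC'}$ traverses a whole edge of $C''$.
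The whole edges of $Q_{CC'}$ form a geodesic, so there are at most $4k^3\binom N2$ bad triples.
The expected number of bad pairs and triples in a uniformly random subfamily of size $M$ is at most
\[
3kN\Big(\frac MN\Big)^2+2k^3N^2\Big(\frac MN\Big)^3\le\frac{5k^3M^3}{N}<1 .
\]
Fix a subfamily of size $M$ with none.
Every $3$-coloring of the pairs of a set of size $3^{3k}$ has a monochromatic subset of size $k$~\cite{GG55}.
So the subfamily contains $k$ cycles all of whose pairs have the same color $s$.
Let $H$ be obtained from $G$ by removing $e^s_C$ from each of these cycles $C$.

For two of these cycles $C$ and $C'$, we check that $Q_{CC'}$ lies in $H$.
A half-edge at one of its ends lies on $C-e^s_C$ or $C'-e^s_{C'}$, and these paths are in $H$ since there is no bad pair.
It traverses no removed edge of a third cycle, since there is no bad triple.
If it traversed $e^s_C$, then by isometry it would reach a vertex of $C$ from $c^s_C$ after distance $|C|/2+1/2$, which is impossible on a shortest path.
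The same holds for $e^s_{C'}$.
Hence $\dist_H(c^s_C,c^s_{C'})<\dist_G(e^s_C,e^s_{C'})+1$, and Lemma~\ref{lem:antipode} completes the proof.
\end{proof}

\subsection{The Entire Algorithm}
\label{sec:algo}

\begin{algorithm}[h]
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{A connected graph $G=(V,E)$ and positive integers $t$ and $k$}
\Output{A removable set of size $k$, if there is one}
Compute $F$ and set $\cC:=\emptyset$ \\
\While{$|\cC|<N(k)$ and $F\not\subseteq E(\cC)$}{
  Choose $e\in F\setminus E(\cC)$ and add a shortest cycle through $e$ to $\cC$
}
\For{each $E'\subseteq E(\cC)$ with $|E'|=k$}{
  \lIf{$E'$ is removable}{return $E'$}
}
Report that there is no solution
\caption{Finding a removable set}
\label{alg}
\end{algorithm}

The family $\cC$ built by Algorithm~\ref{alg} is good by Lemma~\ref{lem:iso}.
When the while-loop ends, either $E(\cC)=F$ or $|\cC|=N(k)$.
In the first case, $E(\cC)$ contains every solution.
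In the second case, it contains a solution by Proposition~\ref{prop:main}.
Hence the algorithm is correct.

The set $F$ is computed in $O(|V||E|)$ time by a breadth first search from each vertex, as in~\cite{Kob20}.
The while-loop takes $O(N(k)|E|)$ time.
The for-loop examines at most $(N(k)\ell)^k=2^{O(k^2)}t^k$ sets, each in $O(k|E|)$ time by Lemma~\ref{lem:check}.
This proves Theorem~\ref{thm:main}.

\section{Extension to $(\alpha,\beta)$-Spanners}
\label{sec:ab}

Following~\cite{Kob20}, put $t:=\lfloor\alpha+\beta\rfloor-1$.
If $G-E'$ is an $(\alpha,\beta)$-spanner, then the ends of each edge of $E'$ are within distance $t+1$ in $G-E'$.
Thus there is no solution if $t=0$, and $E'\subseteq F$ if $t\ge1$.
Moreover, every additive $t$-spanner is an $(\alpha,\beta)$-spanner, because $d+t\le\alpha d+\beta$ for $d\ge1$.
So the set $E(\cC)$ in Algorithm~\ref{alg} again contains a solution whenever one exists.
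It remains to test for $(\alpha,\beta)$-spanners in the for-loop, which Lemma~\ref{lem:check} allows in the same time.
This proves Theorem~\ref{thm:ab}.

\section{Proof of Theorem~\ref{thm:threshold}}
\label{sec:threshold}

If there is no solution, then Algorithm~\ref{alg} covers $F$ with fewer than $N(k)$ short cycles.
This gives the upper bound.
For the lower bound, we introduce a construction that is also used in the next two sections.

\subsection{Linked Cycles}

Let $Z$ be the cycle with vertex set $\mathbb Z_\ell$ and edges $z_j=\{j,j+1\}$, and let $L:=3\ell$.
Take disjoint copies of $Z$, and join every two copies by one new path of length $L$, called a {\em link}.
The copies are the only short cycles of the resulting graph $G$.
Hence a removable set contains no edge of a link, and at most one edge of each copy.
If it contains the edge $e$ of a copy, we say that the copy is {\em cut at} $e$.

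Suppose that a link joins the vertex $a$ of one copy to the vertex $b$ of another.
Cuts of these copies at $e$ and $f$, respectively, are called {\em compatible} if
\[
\dist_Z(e,a)+\dist_Z(f,b)\ge\ell/2 .
\]

\begin{lemma}
\label{lem:link}
A set of cuts in distinct copies is removable if and only if the cuts are pairwise compatible.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:check}, it suffices to consider the ends of two cuts $e$ and $f$ in different copies.
Both before and after the removal, a shortest path between these copies uses only the link joining them, because $L+2\ell<2L$.
Let $\delta=\dist_Z(e,a)$ and $\delta'=\dist_Z(f,b)$.
The largest increase in the distance from $a$ to an end of $e$ is $\max\{0,\ell-1-2\delta\}$, and similarly for $b$ and $f$.
If $\delta,\delta'<\ell/2$, then the sum of the two increases is $2\ell-2-2(\delta+\delta')$, which is at most $t$ exactly when $\delta+\delta'\ge\ell/2$.
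If $\delta$ or $\delta'$ equals $\ell/2$, then the cuts are compatible and the sum is at most $t$.
\end{proof}

Let $w:=\lceil\ell/2\rceil\ge2$, and define the {\em window} $W_j:=\{z_j,\dots,z_{j+w-1}\}$.
A {\em $W_j$-link} joins the vertex $j+\lfloor w/2\rfloor$ of one copy to the vertex $j+\lceil w/2\rceil$ of the other.

\begin{lemma}
\label{lem:window}
Let two copies be joined by a $W_j$-link.
\begin{enumerate}
\item[(a)] Two cuts outside $W_j$ are compatible.
\item[(b)] Two cuts in $W_j$ are incompatible, except possibly when $w$ is odd and the cuts are $z_j$ and $z_{j+w-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
An edge outside $W_j$ is at distance at least $\lfloor w/2\rfloor+1/2\ge\ell/4$ from both vertices $j+\lfloor w/2\rfloor$ and $j+\lceil w/2\rceil$, which gives (a).
For (b), we show that the two distances sum to at most $w-1<\ell/2$.
If $w$ is even, each is at most $(w-1)/2$.
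If $w$ is odd, each is at most $w/2-1$, unless the cut is the end edge of $W_j$ farther from the link, in which case it is at most $w/2$.
The farther end edge is $z_j$ in one copy and $z_{j+w-1}$ in the other.
\end{proof}

Given a graph $\Gamma$ and windows $W$ and $W'$, define $G(\Gamma,W,W')$ by taking a copy of $Z$ for each vertex of $\Gamma$, with $W$-links between adjacent vertices and $W'$-links between nonadjacent ones.

\begin{lemma}
\label{lem:count}
A removable set of $G(\Gamma,W,W')$ has at most $2\omega(\overline\Gamma)$ cuts in $W$ and at most $2\omega(\Gamma)$ cuts in $W'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:window}(b), the copies cut at the first edge of $W$ form an independent set of $\Gamma$, and so do the copies cut at the other edges of $W$.
The argument for $W'$ is the same.
\end{proof}

\subsection{The Lower Bound}

Let $s=\lceil k/4\rceil\ge3$.
Erd\H{o}s~\cite{Erd47} proved that there is a graph $\Gamma$ on $\lfloor2^{s/2}\rfloor$ vertices with $\omega(\Gamma),\omega(\overline\Gamma)<s$.
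Since $W_1\cup W_{1-w}=E(Z)$, Lemma~\ref{lem:count} shows that every removable set of $G(\Gamma,W_1,W_{1-w})$ has size at most $4(s-1)<k$.
In this graph, $|F|=\lfloor2^{s/2}\rfloor\ell\ge\lfloor2^{k/8}\rfloor(t+2)$.
This proves Theorem~\ref{thm:threshold}.

\section{Proof of Theorem~\ref{thm:fixed}}
\label{sec:fixed}

In this section $t$ is fixed.
We pass through the problem {\sc Ramsey}, which asks whether a given graph has a clique or an independent set of a given size $q$.

\subsection{A Reduction from {\sc Ramsey}}
\label{sec:guards}

Let $\Lambda_m$ be the disjoint union of $m$ cliques of size $m$.
We call the $m^2$ copies of $Z$ in $G(\Lambda_m,W_1,W_{-w})$ {\em guards}.
Since $W_1\cup W_{-w}=E(Z)\setminus\{z_0\}$, Lemmas~\ref{lem:window} and~\ref{lem:count} give the following property.
\begin{description}
\item[($\star$)] Cuts of guards at $z_0$ are pairwise compatible. Among pairwise compatible cuts of guards, at most $4m$ differ from $z_0$.
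\end{description}

\begin{proposition}
\label{prop:ramsey}
{\sc Ramsey} reduces in polynomial time to {\sc Parameterized} \ProblemName\ with $k=O(q)$.
\end{proposition}

\begin{proof}
Given an instance $(\Gamma_0,q)$, let $\Gamma$ be the disjoint union of $\Gamma_0$ and $\overline{\Gamma_0}$.
For a yes-instance, $\omega(\Gamma)\ge q$.
For a no-instance, $\omega(\Gamma)<q$ and $\omega(\overline\Gamma)<2q$.
Let $m=4+\lceil3\sqrt q\rceil$ and $k=m^2+q$.
Take $G(\Gamma,W_1,W_{1-w})$, whose copies of $Z$ we call {\em ordinary}, together with $m^2$ guards.
Link the vertex $0$ of each guard to the vertex $w$ of each ordinary copy.

For a yes-instance, cut all guards and the ordinary copies of a clique of size $q$ at $z_0$.
These cuts are compatible by ($\star$), by $z_0\notin W_1$, and by $\dist_Z(z_0,0)+\dist_Z(z_0,w)=w\ge\ell/2$.

For a no-instance, consider any removable set.
If no guard is cut at $z_0$, then its size is less than $4m+6q\le k$ by ($\star$) and Lemma~\ref{lem:count}.
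Suppose that some guard is cut at $z_0$.
Then every cut of an ordinary copy is at distance at least $(\ell-1)/2$ from the vertex $w$, so it is $z_0$ or $z_{-1}$.
These edges belong to $W_{1-w}$, and they are its two end edges only when $w=2$.
By Lemma~\ref{lem:window}(b), the ordinary copies that are cut form a clique of $\Gamma$.
Hence the size is again less than $m^2+q=k$.
\end{proof}

Kratsch~\cite{Kra14} proved that {\sc Ramsey} is NP-hard and has no polynomial kernel in $q$ unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
Our problem is in NP, so a polynomial kernel for it would give one for {\sc Ramsey} by Proposition~\ref{prop:ramsey}.
This proves (iii).

\subsection{A Reduction from {\sc Clique}}
\label{sec:clique}

To reduce {\sc Clique} to {\sc Ramsey}, we need a graph that has no large independent set, but has many maximum cliques of a known size.
Let $d$ be a multiple of $10$, let $U$ be an ordered set with $|U|\le2^{d/10}$, and let $B=2^{6d/10}$.
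Order $U\times[B]$ lexicographically, and choose $a_v,b_v\in\mathbb F_2^d$ independently and uniformly for each $v\in U\times[B]$.
The graph $R$ consists of the elements $v$ with $\langle a_v,b_v\rangle=1$, and two vertices $v<v'$ are adjacent if $\langle a_v,b_{v'}\rangle=0$.
For a clique $T$, the matrix $(\langle a_v,b_{v'}\rangle)_{v,v'\in T}$ is triangular with unit diagonal.
So the vectors $a_v$ with $v\in T$ are linearly independent, as are the vectors $b_v$.
In particular, $\omega(R)\le d$.

\begin{lemma}
\label{lem:random}
Fix $K\subseteq U$ with $|K|=d$.
Each of the following holds with probability $1-o(1)$ as $d\to\infty$.
\begin{enumerate}
\item[(a)] $\omega(\overline R)<4d$.
\item[(b)] $R$ has a clique with exactly one vertex in $\{u\}\times[B]$ for each $u\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Elements $v_1<\dots<v_{4d}$ form an independent set of $R$ exactly when $\langle a_{v_i},b_{v_j}\rangle=1$ for all $i\le j$.
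Let $\rho_j$ be the rank of $a_{v_1},\dots,a_{v_j}$, with $\rho_0=0$, and let $J=\{j\mid\rho_j=\rho_{j-1}\}$.
Then $|J|\ge3d$, and $J$ determines all $\rho_j$.
A given set $J$ occurs with probability at most $\prod_{j\in J}2^{\rho_j-d}$.
Given the vectors $a_{v_i}$, the equations hold with probability at most $\prod_j2^{-\rho_j}$.
Summing over $J$ and over the elements bounds the failure probability by $2^{4d}\cdot(2^{7d/10})^{4d}\cdot2^{-3d^2}=o(1)$.

(b) Let $X$ count the cliques among the $B^d$ transversals of the sets $\{u\}\times[B]$ with $u\in K$.
A transversal is a clique when $\binom{d+1}2$ equations hold.
This has probability $\pi=\gamma\,2^{-\binom{d+1}2}$, where $\gamma=\prod_{i=1}^d(1-2^{-i})>1/4$ is the probability that its vectors $a_v$ are linearly independent.

Let $T$ and $T'$ be transversals with $|T\cap T'|=m\ge1$, and condition on vectors that make $T$ a clique.
Then $\binom{d+1}2-\binom{m+1}2$ equations remain for $T'$.
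First expose $a_v$ for $v\in T'\setminus T$.
The remaining equations involving $b_{v'}$ with $v'\in T\cap T'$ hold independently with probability $1/2$ each, since these $b_{v'}$ are linearly independent.
If the vectors $a_v$ with $v\in T'$ are now linearly dependent, then $T'$ is not a clique.
Otherwise, when we expose $b_{v'}$ for $v'\in T'\setminus T$, the other equations also hold independently with probability $1/2$ each.
Thus $T'$ is a clique with conditional probability at most $4\pi\,2^{\binom{m+1}2}$.
Disjoint transversals give independent events, so
\[
\frac{\operatorname{Var}X}{(\mathbb EX)^2}\le4\sum_{m=1}^d\binom dmB^{-m}2^{\binom{m+1}2}\le4\sum_{m=1}^d\Big(\frac{d\,2^{(d+1)/2}}{B}\Big)^m=o(1).
\]
Chebyshev's inequality gives (b).
\end{proof}

We now prove (i).
Given an instance $(\Gamma,p)$ of {\sc Clique}, choose a sufficiently large multiple $d=O(p+\log n)$ of $10$ with $d\ge p$ and $n+d\le2^{d/10}$.
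Add $d-p$ universal vertices to $\Gamma$ to obtain $\Gamma'$, and construct $R$ with $U=V(\Gamma')$.
Let $\Gamma^*$ consist of two copies of $R$ and the following edges between them.
The vertex $v=(u,i)$ of the first copy is joined to the vertex $v'=(u',i')$ of the second if $v=v'$, or if $vv'\in E(R)$ and $uu'\in E(\Gamma')$.

A clique of size $2d$ in $\Gamma^*$ consists of two cliques $T_1,T_2$ of $R$ of size $d$, one in each copy.
The set $T_1\cup T_2$ is also a clique of $R$, so $T_1=T_2$.
The edges between the copies then show that the first coordinates of $T_1$ form a clique of size $d$ in $\Gamma'$.
Conversely, if $\Gamma'$ has a clique $K$ of size $d$, then the two copies of the clique in Lemma~\ref{lem:random}(b) form a clique of size $2d$ in $\Gamma^*$.
By Lemma~\ref{lem:random}(a), we have $\omega(\overline{\Gamma^*})<8d$ with probability $1-o(1)$.

Adding $6d$ universal vertices to $\Gamma^*$ therefore gives an instance of {\sc Ramsey} with $q=8d$ that is equivalent to $(\Gamma,p)$ with probability $1-o(1)$.
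Its size is $2^{O(d)}=2^{O(p)}n^{O(1)}$, and (i) follows from Proposition~\ref{prop:ramsey}.

\subsection{A Reduction to {\sc Clique}}

We prove (ii), assuming $k\ge2$; for $k=1$ we only need to test whether $F\neq\emptyset$.
Compute $\cC$ as in Algorithm~\ref{alg}, and let $X=E(\cC)$ and $\kappa=4k^3\ell$.
By dynamic programming from each vertex, test whether some geodesic contains at least $\kappa$ edges of $X$.
If so, the answer is yes by Lemma~\ref{lem:geodesic}.
Assume that there is no such geodesic.

Suppose that a solution exists.
Then there is a solution $E'\subseteq X$.
For each of the at most $2k^2$ pairs of ends of edges of $E'$, fix a shortest path in $G-E'$ between them.
Such a path $Q$ has at most $(t+1)\kappa$ edges of $X$.
To see this, repeatedly split off the shortest initial segment of $Q$ that is not a geodesic.
Each such segment can be shortened in $G$, so there are at most $t$ of them, followed by one geodesic.
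Each of these pieces is a geodesic with at most one additional edge, and so has at most $\kappa$ edges of $X$.
In total, the fixed paths contain at most $\sigma:=2k^2(t+1)\kappa=O(k^5)$ edges of $X$.

Choose $Y\subseteq X$ by taking each edge independently with probability $1/(\sigma+1)$.
Define a graph $\Gamma_Y$ whose vertices are the edges $uv\in Y$ with $\dist_{G-Y}(u,v)\le t+1$.
Two of them, $e$ and $f$, are adjacent if $\dist_{G-Y}(u,v)\le\dist_G(u,v)+t$ for every end $u$ of $e$ and every end $v$ of $f$.
Every clique of $\Gamma_Y$ is removable by Lemma~\ref{lem:check}.
With probability at least $(\sigma+1)^{-k}/3$, the set $Y$ contains $E'$ and avoids the fixed paths, and then $E'$ is a clique of $\Gamma_Y$.
Since $|X|\le N(k)\ell=2^{O(k)}$, repeating this $k^{O(k)}$ times proves (ii).

For the last assertion of Theorem~\ref{thm:fixed}, one direction is (i) with $p=\lceil\log_2n\rceil$.
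For the other, add universal vertices and then isolated vertices to turn each query in (ii) into an instance of {\sc Log Clique} with $2^{O(k)}$ vertices, and reduce the error probability by repetition.

\section{Proof of Theorem~\ref{thm:large}}
\label{sec:large}

Let $(\Gamma,p)$ be an instance of {\sc Clique} with $2\le p\le n$ and $V(\Gamma)=\mathbb Z_n$.
By adding an isolated vertex if necessary, we may assume that $n$ is even.
Put $t=3n$, $\ell=t+2$, $L=3\ell$, and $k=2p+26$.
The graph $G$ contains a vertex $h$ and the following disjoint cycles:
\begin{itemize}
\item $25$ guards with their links, as in Section~\ref{sec:guards} with $m=5$;
\item {\em selection cycles} $A_1,\dots,A_p,B_1,\dots,B_p$, each with vertex set $\mathbb Z_{3n}$ in its natural order;
\item a cycle $S$ of odd length $t+1$, with an edge $s=s_As_B$ whose antipode is the vertex $\bar s$.
\end{itemize}
We connect them by the following new paths.
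\begin{itemize}
\item {\em Spokes} of length $2L$ join $h$ to the vertex $0$ of each guard, to $\bar s$, and to each vertex $3x$ of each selection cycle.
\item {\em Arms} of length $L$ join $s_A$ to each vertex $3x+1$ of each $A_i$, and $s_B$ to each vertex $3x+1$ of each $B_i$.
\item A {\em bypass} of length $2L+t+3$ joins the vertex $3x+2$ of $A_i$ to the vertex $3y+2$ of $B_j$ if $i=j$ and $x=y$, or if $i\ne j$ and $xy\in E(\Gamma)$.
\end{itemize}
The $k$ cycles listed above are the only short cycles, so a removable set of size $k$ cuts each of them exactly once.
The vertex $h$ separates the guards from the other cycles.
A path through $h$ between two guards has length at least $4L$, so Lemma~\ref{lem:link} and ($\star$) still apply to the guards.
After at most one cut in each cycle, a shortest path from $h$ to a vertex of one of the $k$ cycles consists of a spoke and an arc of that cycle, because every other path has length at least $3L$.

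\medskip
\textbf{From a removable set to a clique.}
Let $H$ be obtained by deleting a removable set of size $k$.
Since $25>4\cdot5$, some guard is cut at $z_0$ by ($\star$).
The distance from its vertex $1$ to $h$ increases by exactly $t$.
Hence no distance from $h$ to a vertex of $S$ or of a selection cycle increases.
This forces $S$ to be cut at $s$, and each selection cycle to be cut at an edge $\{3x+1,3x+2\}$.
Let $x_i$ and $y_j$ be the values of $x$ for $A_i$ and $B_j$, respectively.

Let $u$ be the vertex $3x_i+2$ of $A_i$, and let $v$ be the vertex $3y_j+2$ of $B_j$.
Since $\dist_G(u,v)\le2L+3$, there is a $u$-$v$ path in $H$ of length at most $2L+t+3$.
It is too short to visit $h$.
If it used no bypass, it would pass through $s_A$ and $s_B$ and have length at least $(L+2)+t+(L+2)$, which is too long.
Thus it is a single bypass.
It follows that $x_i=y_i$ for all $i$ and $x_iy_j\in E(\Gamma)$ for all $i\ne j$, so $\{x_1,\dots,x_p\}$ is a clique of size $p$.

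\medskip
\textbf{From a clique to a removable set.}
Given a clique $\{x_1,\dots,x_p\}$, cut the guards at $z_0$, the cycle $S$ at $s$, and both $A_i$ and $B_i$ at $\{3x_i+1,3x_i+2\}$.
By Lemma~\ref{lem:check}, it suffices to consider two ends $u,v$ of removed edges.
If they lie on the same cycle, we use the rest of that cycle.
If they lie on two guards, we use ($\star$).
If only $u$ lies on a guard, then $\dist(u,h)$ increases by at most $t$ and $\dist(h,v)$ is unchanged.

In the remaining case, $\dist_G(u,v)\le2L+3$.
So a $u$-$v$ geodesic uses neither $h$ nor a bypass, and passes through $s_A$ or $s_B$.
The removal increases $\dist(s_A,s_B)$ by $t-1$.
It increases the distance from the vertex $3x_i+2$ of $A_i$ to $s_A$ by $1$, and leaves that from $3x_i+1$ unchanged; the same holds for $B_i$ and $s_B$.
Hence $\dist(u,v)$ increases by at most $t$, unless $\{u,v\}$ consists of the vertex $3x_i+2$ of some $A_i$ and the vertex $3x_j+2$ of some $B_j$.
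In that case, $\dist_G(u,v)=2L+3$, and a bypass of length $2L+t+3$ joins $u$ and $v$.
This proves Theorem~\ref{thm:large}.

\section{Conclusion}
\label{sec:conclusion}

We solved {\sc Parameterized} \ProblemName\ in $2^{O(k^2)}t^k|E|+O(|V||E|)$ time and showed that the underlying threshold is $2^{\Theta(k)}t$.
Reducing the order of either exponent would give a corresponding improvement for {\sc Clique}, and for fixed $t$ the converse holds as well.

We do not know whether the converse also holds for the factor $t^k$, that is, whether an $f(p)n^{o(p)}$-time algorithm for {\sc Clique} would yield an $f(k)t^{o(k)}|V|^{O(1)}$-time algorithm for our problem.
It also remains open to derandomize Theorem~\ref{thm:fixed}(i), and to determine the base of the exponential in Theorem~\ref{thm:threshold}, which we have not tried to optimize.

\end{document}
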